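\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\cph}{c_{\mathrm{ph}}}
\newcommand{\Lph}{L_{\mathrm{ph}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
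\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Delocalization by thermal phonons]{Delocalization by thermal phonons in the dispersive disordered Holstein model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight-binding particle in a random potential is coupled, as in the Holstein model, to the optical phonons of a harmonic crystal with finite range forces. We prove that dynamical localization fails at every positive temperature as soon as the phonon band is not flat: almost surely, even logarithmic moments of the position diverge. This holds in every dimension, at any strength of disorder, for all non-zero hopping and coupling, and for arbitrarily narrow bands. If the particle is slower than the fastest phonons then, for every bounded potential, it escapes in time average from every finite set, and the inverse participation ratio of thermally typical eigenstates tends to zero as the volume grows. At zero temperature and small hopping the same Hamiltonian traps the particle.
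\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a quantum particle which moves in a disordered potential and exchanges energy with the phonons of a crystal. We show that thermal phonons destroy Anderson localization. If the phonon band has any dispersion at all, then dynamical localization fails at every positive temperature, whatever the dimension, the disorder, and the non-zero values of the hopping and the coupling. The result concerns the Hamiltonian dynamics at fixed parameters, with no Markov approximation or weak coupling limit. We do not obtain a rate of spreading.

That phonons allow a localized particle \cite{And} to hop is the premise of the theory of conduction in disordered insulators \cite{MA,Mott}. The theory of many body localization \cite{BAA} grew out of asking what happens without them; for rigorous work on that subject see \cite{Imb,EK,Bor}. Mathematical studies of phonon assisted transport have mostly put the irreversibility into the model, which is then a random walk \cite{FSS}, a Schr\"odinger equation with Markov noise \cite{Sch}, or a Lindblad equation \cite{FS}. In the last setting Fr\"ohlich and Schenker proved that any amount of noise leads to diffusion. For Hamiltonian models, De Roeck and Kupiainen \cite{DK} proved diffusion of a weakly coupled heavy particle without disorder. The absence of stationary states for an atom in thermal radiation was proved in \cite{FM,FMS,HS}, at small coupling and under a golden rule condition.

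Our starting point is the work of Mavi and Schenker \cite{MS} on the disordered Holstein model, in which the phonon band is flat. They proved dynamical localization below any fixed total energy, for hopping below an energy dependent threshold. As they point out, this is the regime of zero energy density. Here we pass to positive energy density and let the phonons move. In one dimension the resulting model has been studied numerically and by rate equations in \cite{BTM,PBM}, where delocalization is predicted. Perturbation theory is poorly suited to proving this. A localized particle has dense point spectrum, and if its spectral width is less than the smallest phonon frequency then no one-phonon transition conserves energy. The number of phonons needed for a given hop grows without bound as the band narrows.

Let $\fh=\ell^2(\Z^d)$, and let $\cF$ be the bosonic Fock space over $\fh$, with annihilation operators $b_x$. We write $|x|$ for the $\ell^1$ norm, $x\sim y$ if $|x-y|=1$, $X$ for the position of the particle, and $P_x$ for the projection onto $X=x$. The Hamiltonian on $\fh\otimes\cF$ is
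\begin{equation}\label{eq:H}
H\ =\ \gamma\Delta+V+\di\Gamma(\Omega)-\sum_xP_x\otimes(\alpha b_x^\dagger+\bar\alpha b_x),
\end{equation}
where
\begin{enumerate}
\item $\Delta\phi(x)=\sum_{y\sim x}(\phi(x)-\phi(y))$, $\gamma>0$, and $\alpha\in\mathbb C\setminus\{0\}$;
\item $V=\sum_xv_xP_x$ with $v\in\cV:=[0,V_+]^{\Z^d}$, where $V_+<\infty$ is arbitrary; and
\item $\Omega$ is the Fourier multiplier by an even, strictly positive, \emph{non-constant} function $\omega(k)$ such that $\omega^2$ is a trigonometric polynomial.
\end{enumerate}
These assumptions are in force throughout. By a \emph{homogeneous random potential} we mean any translation invariant probability measure on $\cV$. Independent identically distributed potentials and quasi-periodic potentials are examples. We set
\[
\cph\ :=\ \max_j\max_k|\partial_j\omega(k)|\ >\ 0 .
\]
This is the top speed of the phonons along a coordinate axis. The corresponding speed of the particle is $2\gamma$. The basic example is $\Omega=\omega_0+J\Delta$ with $\omega_0,J>0$, for which $\cph=2J$. The model of \cite{MS} is its limit $J=0$.

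Start the particle at the origin, with the phonons in the Gibbs state of $\di\Gamma(\Omega)$ at inverse temperature $\beta$. Let $p_t(x)$ be the probability, in the thermodynamic limit, of finding the particle at $x$ at time $t$. The simplest form of our result is the following.

\begin{theorem}\label{thm:simple}
Let $d\ge1$ and $0<\beta<\infty$.
\begin{enumerate}
\item For any homogeneous random potential, almost surely, for every $q>1$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\sum_x\log^q(2+|x|)\,p_t(x)\,\di t\ =\ \infty .
\]
\item If $2\gamma<\cph$, then for every $v\in\cV$ and every $x\in\Z^d$,
\[
\lim_{T\to\infty}\frac1T\int_0^Tp_t(x)\,\di t\ =\ 0 .
\]
\end{enumerate}
\end{theorem}

By Fatou's lemma, part (1) excludes a bound $\sup_t\E\,p_t(x)\le C\e^{-\mu|x|}$, and even a bound by $C(1+|x|)^{-d-\mu}$, for any $\mu>0$ and any choice of the parameters. Theorem \ref{thm:simple} follows from our main result, Theorem \ref{thm:main}, on stationary states. To state that result we need the infinite system at positive temperature.

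\subsection{The polaron representation at positive temperature}\label{sec:rep}
For $f\in\fh$ let $D(f)=\exp(b^\dagger(f)-b(f))$. Inner products are antilinear in the first slot. Put $g_x=\alpha\Omega^{-1}\delta_x$. Conjugation by the Lang--Firsov unitary $\sum_xP_x\otimes D(g_x)$ \cite{LF} leaves each $P_x$ unchanged and transforms $H$, up to an additive constant, into
\begin{equation}\label{eq:LF}
\di\Gamma(\Omega)+V-\gamma\sum_{x\sim y}|x\rangle\langle y|\otimes D(g_y-g_x).
\end{equation}
The sum is over ordered pairs. We have used that $\ip{g_x}{g_y}$ is real.

The thermal phonons are described by the Araki--Woods representation \cite{AWo,BR}. Let $\varrho=(\e^{\beta\Omega}-1)^{-1}$, let $\cF_\beta$ be the Fock space over $\fh\oplus\fh$, with vacuum $\Phi$, and set
\[
W(f)=D\big(\sqrt{1+\varrho}\,f\oplus\sqrt\varrho\,\bar f\,\big),\qquad \Lph=\di\Gamma(\Omega\oplus-\Omega).
\]
Then
\begin{equation}\label{eq:weyl}
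W(f)^*W(h)W(f)=\e^{2\im\Im\ip fh}W(h),\qquad \e^{-\im t\Lph}W(f)\e^{\im t\Lph}=W(\e^{-\im t\Omega}f).
\end{equation}
Let $\cR$ be the von Neumann algebra generated by the $W(f)$. The vector $\Phi$ is cyclic and separating for $\cR$, and it defines a $\beta$-KMS state for $\sigma_t(Z)=\e^{\im t\Lph}Z\e^{-\im t\Lph}$.

The observables of the coupled system form the algebra $\cM=B(\fh)\,\bar\otimes\,\cR$ on $\cH=\fh\otimes\cF_\beta$. In accordance with \eqref{eq:LF}, we define
\[
K_{xy}=|x\rangle\langle y|\otimes W(g_y-g_x),\qquad K=\sum_{x\sim y}K_{xy},
\]
\[
L_0=\Lph+V,\qquad L=L_0-\gamma K .
\]
Note that $\|K\|\le2d$. The Dyson series shows that $\e^{-\im tL}\e^{\im t\Lph}\in\cM$. Hence
\[
\tau_t(Y)=\e^{\im tL}Y\e^{-\im tL}\qquad\text{and}\qquad\tau^0_t(Y)=\e^{\im tL_0}Y\e^{-\im tL_0}
\]
are automorphisms of $\cM$.

This is the thermodynamic limit of the system on the torus $(\Z/N\Z)^d$. Indeed, expand a transition probability on the torus in powers of $\gamma$. The $m$-th term is bounded by $(C|t|)^m/m!$. It is built from thermal expectations of products of displacement operators, which are exponentials of Riemann sums of continuous functions of $k$. Hence the probabilities converge as $N\to\infty$, uniformly in $v$ and for bounded $t$, to the corresponding expressions in $\cH$. In particular $p_t(x)=\|P_x\e^{-\im tL}(\delta_0\otimes W(-g_0)\Phi)\|^2$.

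\subsection{Absence of stationary states}
A state of $\cM$ is \emph{normal} if it is given by a density matrix on $\cH$. Normal states describe local disturbances of the thermal crystal. A normal state $\varphi$ is \emph{stationary} if $\varphi\circ\tau_t=\varphi$ for all $t$. Such states are the positive temperature analogue of bound states. We call a normal stationary state \emph{localized} if
\begin{equation}\label{eq:loc}
\sum_x\log^q(2+|x|)\,\varphi(P_x)<\infty\qquad\text{for some }q>1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\beta<\infty$.
\begin{enumerate}
\item For every $v\in\cV$ there is at most one localized state. For any homogeneous random potential, almost surely there is none.
\item If $2\gamma<\cph$, then for every $v\in\cV$ there is no normal stationary state.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dyn}
Theorem \ref{thm:simple} holds with $p_t(x)$ replaced by $\psi(\tau_t(P_x))$, simultaneously for all normal states $\psi$.
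\end{corollary}

For $2\gamma\ge\cph$ we do not exclude normal stationary states whose tails are so heavy that \eqref{eq:loc} fails. The exactly flat band is not covered by our method.

\subsection{Eigenstates, and comparison with zero temperature}
Many body localization is usually discussed in terms of the eigenstates of a closed finite system. Let $H_N$ be the operator \eqref{eq:H} on the torus of side $N$. Let $\Psi_j$ be any orthonormal basis of eigenvectors of $H_N$, with eigenvalues $E_j$. The thermal average of the inverse participation ratio of the particle is
\[
\mathcal I_N\ =\ \frac1{\tr\e^{-\beta H_N}}\sum_j\e^{-\beta E_j}\sum_x\|P_x\Psi_j\|^4 .
\]

\begin{theorem}\label{thm:ipr}
Let $2\gamma<\cph$ and $0<\beta<\infty$. Then $\mathcal I_N\to0$ as $N\to\infty$, uniformly in the potential and in the choice of eigenbasis.
\end{theorem}

Thus, however low the temperature, the eigenstates in which the particle has a fixed positive probability to be in a set of bounded size have vanishing Gibbs weight. At zero temperature, on the other hand, dispersion does not free the particle.

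\begin{proposition}\label{prop:zero}
Let the $v_x$ be independent with a common bounded density, and let $V_+<\min\omega$. Let $\Psi=\delta_0\otimes D(g_0)\Phi_0$, where $\Phi_0$ is the vacuum of $\cF$. There is $C<\infty$, independent of $\gamma$, such that
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E\,\|P_0\e^{-\im tH}\Psi\|^2\,\di t\ \ge\ 1-C\sqrt\gamma .
\]
\end{proposition}

This is an adaptation of the lowest band argument of \cite[\S3]{MS}, and is proved in Appendix \ref{app:zero}. So for small $\gamma$ the particle spends nearly all of its time at the origin when $\beta=\infty$, and a vanishing fraction of its time there when $\beta<\infty$.

\subsection{Outline of the proof}
Suppose that $\varphi$ is a normal stationary state. Its support projection $A$ is conserved. We test this conservation law by sending a coherent sound wave in from infinity. There are three ingredients.
\begin{enumerate}
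\item \emph{Distant waves do not change $A$} (\S\ref{sec:thermal}, \S\ref{sec:three}). At positive temperature, displacing phonon modes far away asymptotically commutes with every element of $\cM$. Hence $A$ is preserved by the passage of any wave of finite energy, however intense.
\item \emph{A wave can switch off the hopping} (\S\ref{sec:waves}, Appendix \ref{app:waves}). A wave multiplies the hopping terms by phases, and if it is intense these average to zero. We construct waves which do this during a prescribed long interval and are negligible near the particle at all other times. They switch on and off abruptly, although their frequencies lie in the phonon band.
\item \emph{The interrupted dynamics is irreducible} (\S\ref{sec:irr}). While the hopping is off, the phonons near the particle disperse and are replaced by fresh ones. Repeated interruptions therefore produce a quantum Markov chain for the particle, which has no invariant subspace.
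\end{enumerate}
Several of the tools are classical. Item (1) uses central sequences in a von Neumann algebra. The exchange of a coherent state for a classical drive goes back to \cite{Mol}, and the suppression of tunneling by a strong drive to \cite{DuK,GDJH}. The abrupt fronts are a form of superoscillation \cite{ACS}; we obtain them by the duality method for Runge approximation \cite{Lax}. The chain in item (3) is a repeated interaction system \cite{BJM}.

\section{Preliminaries}

\subsection{Conventions}
Until Appendix \ref{app:zero}, all parameters are fixed, $0<\beta<\infty$, and constants $C$ may depend on the parameters. Since $\omega$ is even, we may label the axes so that $\cph=\max_k\partial_1\omega(k)$. We fix speeds
\[
0<c'<c<\cph,\qquad\text{with }c'>2\gamma\text{ in case }2\gamma<\cph .
\]
We write $e_x=\delta_x\otimes\Phi$. For $Y\in\cM$ we denote by $\langle x|Y|y\rangle\in\cR$ its matrix elements.

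For each normal state $\psi$ we fix a density matrix $\rho$ representing it, and put $\|Y\|_\psi=\|Y\rho^{1/2}\|_{\mathrm{HS}}$ for $Y\in B(\cH)$. Thus $\|Y\|_\psi^2=\psi(Y^*Y)$ for $Y\in\cM$. We write $\psi_t=\psi\circ\tau_t$, and $\supp\psi$ for the smallest projection $A\in\cM$ with $\psi(A)=1$.

\subsection{Null sequences}
A sequence $Y_l\in\cM$ is \emph{null} if it is bounded and tends to zero strongly. Since $\cR'\Phi$ is dense, a bounded sequence is null if and only if $Y_le_x\to0$ for all $x$. We use two facts repeatedly.

\begin{lemma}\label{lem:null}
Let $Y_l\in\cM$ be a bounded sequence.
\begin{enumerate}
\item If $\|Y_l\|_\psi\to0$ for every $\psi$ in a family of normal states, and $Q$ is the supremum of their supports, then $Y_lQ$ is null.
\item If $Y_l$ is null, then so are $\tau_s(Y_l)$ for fixed $s$ and $\tau^0_{t_l}(Y_l)$ for any sequence $t_l$.
\end{enumerate}
\end{lemma}
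\begin{proof}
(1) The closed subspace $\{\xi:Y_l\xi\to0\}$ is invariant under $\cM'$, so its projection lies in $\cM$. Each $\psi$ in the family gives this projection the value one.

(2) The first claim is clear. For the second, $L_0e_x=v_xe_x$ gives $\|\tau^0_t(Y)e_x\|=\|Ye_x\|$.
\end{proof}

\subsection{Thermal estimates}\label{sec:thermal}
The first estimate has no analogue at zero temperature.

\begin{lemma}\label{lem:central}
If $f_l\to0$ weakly in $\fh$ and $Y\in\cM$, then $[Y,W(f_l)]$ is null.
\end{lemma}
\begin{proof}
The operator $\varrho^{-1}$ is bounded. Hence
\[
\Xi_f=\exp\Big(b^\dagger\big((1+\varrho)^{-1/2}f\oplus-\varrho^{-1/2}\bar f\,\big)\Big)\Phi
\]
satisfies $\|\Xi_f\|\le\e^{C\|f\|^2}$. We have
\begin{equation}\label{eq:CM}
\ip{W(f)\Phi}{ZW(f)\Phi}=\ip{\Xi_f}{Z\Phi}\qquad\text{for all }Z\in\cR .
\end{equation}
Indeed, for $Z=W(h)$ both sides equal $\e^{2\im\Im\ip fh}\ip\Phi{W(h)\Phi}$, and the span of these operators is weakly dense.

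Fix $x$ and $\eps>0$. By Kaplansky's density theorem, $Y=Y_0+Y_1$, where $Y_0$ is a finite linear combination of operators $|y\rangle\langle y'|\otimes W(h)$, $\|Y_1\|\le2\|Y\|$, and $\|Y_1e_x\|\le\eps$. By \eqref{eq:weyl}, $\|[Y_0,W(f_l)]\|\to0$. Also $\|W(f_l)Y_1e_x\|\le\eps$. Finally, the $f_l$ are bounded, so \eqref{eq:CM} with $Z=\langle x|Y_1^*Y_1|x\rangle$ gives
\[
\|Y_1W(f_l)e_x\|^2\le C\|Z\Phi\|\le2C\|Y\|\eps
\]
uniformly in $l$. Since $\eps$ is arbitrary, $[Y,W(f_l)]e_x\to0$.
\end{proof}

The second estimate expresses that the phonons near a fixed site cannot heat up indefinitely. Let
\[
Z_{xy}(t)=\langle x|\e^{-\im tL}\e^{\im t\Lph}|y\rangle\in\cR,\qquad\text{so that}\qquad P_x\e^{-\im tL}e_y=\delta_x\otimes Z_{xy}(t)\Phi .
\]

\begin{lemma}\label{lem:KMS}
For each $\delta>0$ there is $C_\delta$ such that, for all $x,y,t$ and all $Y\in\cR$ with $\|Y\|\le1$,
\[
|\ip\Phi{YZ_{xy}(t)\Phi}|\le\delta+C_\delta\|Y\Phi\| .
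\]
\end{lemma}
\begin{proof}
Write $Z=Z_{xy}(t)$. Then $\|Z\|\le1$ and, uniformly in $t$,
\[
\|\sigma_s(Z)-Z\|\le\|[\e^{\im s\Lph},\e^{-\im tL}]\|\le2\|\e^{\im s\Lph}-\e^{\im sL}\|\le C|s| .
\]
Let $\tilde Z$ be the average of $\sigma_s(Z)$ over a centered Gaussian $s$ of variance $a^2$, with $a$ chosen so that $\|Z-\tilde Z\|\le\delta$. Then $\tilde Z$ is entire analytic for $\sigma$, and $\|\sigma_{-\im\beta}(\tilde Z)\|\le\e^{\beta^2/2a^2}=:C_\delta$. The KMS condition gives $\ip\Phi{Y\tilde Z\Phi}=\ip\Phi{\sigma_{-\im\beta}(\tilde Z)Y\Phi}$, which has modulus at most $C_\delta\|Y\Phi\|$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $\psi$ be a normal state and $T_l\to\infty$. Let $\bar\psi$ be a weak-$*$ cluster point in $\cM^*$ of the states $T_l^{-1}\int_0^{T_l}\psi_t\,\di t$. Then there is a normal, positive, $\tau$-invariant functional $\varphi$ with $\varphi(P_x)=\bar\psi(P_x)$ for all $x$.
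\end{lemma}
\begin{proof}
The state $\bar\psi$ is $\tau$-invariant. It has a unique decomposition into a normal part $\varphi$ and a singular part, both positive \cite[\S III.2]{Tak}. By uniqueness $\varphi$ is invariant. The decomposition is compatible with compression by $P_x$, so it suffices to show that $\bar\psi(P_x\,\cdot\,P_x)$ is normal.

Let $Y_l\in\cR$ be projections decreasing to zero. Lemma \ref{lem:KMS}, applied to $Y=Z_{xy}(t)^*Y_l$, gives
\[
\|\tau_t(P_x\otimes Y_l)e_y\|^2=\|Y_lZ_{xy}(t)\Phi\|^2\le\delta+C_\delta\|Y_l\Phi\| .
\]
Thus $\tau_{t_l}(P_x\otimes Y_l)$ is null for every sequence $t_l$. It follows that $\sup_t\psi_t(P_x\otimes Y_l)\to0$, and so $\bar\psi(P_x\otimes Y_l)\to0$. As $\cH$ is separable, this proves normality.
\end{proof}

\subsection{Coherent waves}\label{sec:waves}
A \emph{wave} is a function $u(\cdot,t)=\e^{-\im t\Omega}u(\cdot,0)$ with $u(\cdot,0)\in\fh$. Given a wave, put
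\[
f_t=(2\im\bar\alpha)^{-1}\Omega\,u(\cdot,t),\qquad\theta_{xy}(t)=\Re\big(u(y,t)-u(x,t)\big).
\]
Then $2\Im\ip{f_t}{g_x}=\Re u(x,t)$, so \eqref{eq:weyl} gives
\begin{equation}\label{eq:phase}
W(f_t)^*W(g_y-g_x)W(f_t)=\e^{\im\theta_{xy}(t)}W(g_y-g_x).
\end{equation}
Consequently
\begin{equation}\label{eq:U}
U_u(t,s):=W(f_t)^*\e^{-\im(t-s)L}W(f_s)
\end{equation}
is the propagator generated by
\[
L_0-\gamma K_u(t),\qquad K_u(t)=\sum_{x\sim y}\e^{\im\theta_{xy}(t)}K_{xy}.
\]
This statement and the derivatives taken below are understood in the interaction picture of $L_0$, where the generators are bounded, strongly continuous, and belong to $\cM$.

Since $\omega$ is analytic and non-constant, $\Omega$ has purely absolutely continuous spectrum. Therefore
\begin{equation}\label{eq:mix}
f_t\to0\quad\text{and}\quad\e^{\im t\Lph}\to|\Phi\rangle\langle\Phi|\qquad\text{weakly, as }|t|\to\infty .
\end{equation}

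We say that $u$ is \emph{$\eps$-quiet outside} $I=[a,b]$ if
\[
|u(x,t)|\le\frac{\eps}{(1+\dist(t,I))^2}\qquad\text{whenever }t\notin(a,b)\text{ and }|x_1|\le c\big(\eps^{-1}+\dist(t,I)\big).
\]
We say that $u$ \emph{$\eps$-freezes} $I$ if $I$ has a finite partition into intervals $[t_{m-1},t_m]$ of length at most one such that, for all $x\sim y$ with $|x|,|y|\le c/\eps$,
\begin{equation}\label{eq:freeze}
\sum_m\Big(|\Theta_m(t_m)|+\int_{t_{m-1}}^{t_m}|\Theta_m(t)|\,\di t\Big)\le\eps,\qquad\Theta_m(t)=\int_{t_{m-1}}^t\e^{\im\theta_{xy}(s)}\di s .
\end{equation}
Both properties become weaker as $\eps$ increases.

\begin{proposition}[Freezing waves]\label{prop:waves}
For every $\eps>0$ there is $R(\eps)$ such that, for every $R\ge R(\eps)$, there is a wave which $\eps$-freezes $[0,R]$ and is $\eps$-quiet outside $[0,R]$.
\end{proposition}

This is a statement about the classical harmonic crystal. It is proved in Appendix \ref{app:waves}.

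\subsection{Slow states}
A quiet wave is small only in a cone, so we need the particle to stay in that cone. Let $\Sigma_\lambda$ be the projection onto $c'\lambda\le|X_1|\le c\lambda$. We call a normal state $\psi$ \emph{slow} if
\begin{equation}\label{eq:slow}
m_\psi(r):=\sup_t\psi_t\big(|X_1|\ge c'(r+|t|)\big)^{1/2}+\int_\R\psi_t(\Sigma_{r+|t|})^{1/2}\frac{\di t}{r+|t|}
\end{equation}
tends to zero as $r\to\infty$. From now on, $Q\in\cM$ is the supremum of the supports of all slow states.

\begin{lemma}\label{lem:slow}
Every localized state is slow. If $2\gamma<\cph$, then $Q=1$.
\end{lemma}
\begin{proof}
Let $\varphi$ be localized. By stationarity the supremum in \eqref{eq:slow} tends to zero. For $r\ge2$, the Cauchy--Schwarz inequality bounds the integral by
\[
2\Big(\int_r^\infty\frac{\di\lambda}{\lambda\log^q\lambda}\Big)^{1/2}\Big(\int_2^\infty\varphi(\Sigma_\lambda)\log^q\lambda\,\frac{\di\lambda}\lambda\Big)^{1/2}.
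\]
The last integral is at most a constant times the sum in \eqref{eq:loc}, and the first tends to zero.

Now let $2\gamma<c'$, and let $\psi$ be the state of a unit vector in $\ran P_y$. The anti-Hermitian part of $\e^{\pm\mu X_1}K\e^{\mp\mu X_1}$ has norm at most $2\sinh\mu$. Thus $\|\e^{\pm\mu X_1}\e^{-\im tL}\e^{\mp\mu X_1}\|\le\e^{2\gamma|t|\sinh\mu}$, and
\[
\psi_t\big(|X_1|\ge c'(r+|t|)\big)^{1/2}\le2\exp\big(\mu|y_1|-\mu c'r-(\mu c'-2\gamma\sinh\mu)|t|\big).
\]
For small $\mu>0$ this shows that $\psi$ is slow. Such vectors span $\cH$, so $Q=1$.
\end{proof}

\section{Uniqueness of slow stationary states}

In this section $v\in\cV$ is arbitrary. We prove the following.

\begin{theorem}\label{thm:core}
If $\varphi$ is a normal stationary state with $\supp\varphi\le Q$, then $\supp\varphi=Q$. There is at most one such state.
\end{theorem}

Fix such a state, and write $A=\supp\varphi$ and $B=Q-A$. By stationarity $A$ commutes with $\e^{\im tL}$. The main step is to show that no weight passes from $A$ to $B$ even if the hopping is switched off for long periods.

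\begin{lemma}[Interruption]\label{lem:int}
Fix $n\ge0$ and $s_1,\dots,s_n>0$. Then
\[
\varphi\big(\tau^0_{R_0}\tau_{s_1}\tau^0_{R_1}\cdots\tau_{s_n}\tau^0_{R_n}(B)\big)\to0\qquad\text{as }\min_jR_j\to\infty .
\]
\end{lemma}

In \S\ref{sec:irr} we deduce the theorem from this lemma. In \S\ref{sec:three} we prove three estimates on the driven dynamics, and in \S\ref{sec:int} we combine them to prove the lemma.

\subsection{Irreducibility: the proof of Theorem \ref{thm:core}}\label{sec:irr}
For $Y\in\cM$ let $\cE(Y)\in B(\fh)\subset\cM$ be the operator with matrix $\ip{e_x}{Ye_y}$. For $Z\in\cR$ and $Z'\in\cR'$ we have $\sigma_t(Z)Z'\Phi=Z'\e^{\im t\Lph}Z\Phi$. By \eqref{eq:mix}, it follows that $\sigma_t(Z)\to\ip\Phi{Z\Phi}$ weakly. By Dirichlet's approximation theorem there is a sequence of times $R\to\infty$ along which $\e^{\im Rv_x}\to1$ for every $x$. Along this sequence $\tau^0_R(Y)\to\cE(Y)$ weakly, for every $Y\in\cM$.

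In Lemma \ref{lem:int}, let first $R_n$, then $R_{n-1}$, and so on, tend to infinity along this sequence. Since $\varphi$ and the automorphisms are normal, we get $\varphi(G)=0$ for every operator of the form
\begin{equation}\label{eq:G}
G=\cE\tau_{s_1}\cE\cdots\tau_{s_n}\cE(B),\qquad n\ge0,\quad s_j>0 .
\end{equation}
These are non-negative operators on $\fh$. Their common kernel $\fk$ is not $\{0\}$, because it contains the range of the reduced density matrix of $\varphi$. We claim that $\fk=\fh$.

Let $\phi\in\fk$ and $s>0$. If $G$ is of the form \eqref{eq:G}, then so is $\cE\tau_s(G)$. Hence
\[
\|G^{1/2}\e^{-\im sL}(\phi\otimes\Phi)\|^2=\ip\phi{\cE\tau_s(G)\phi}=0 .
\]
Thus $\e^{-\im sL}(\phi\otimes\Phi)\in\fk\otimes\cF_\beta$. Differentiating at $s=0$ gives $(V-\gamma K)(\phi\otimes\Phi)\in\fk\otimes\cF_\beta$. Since $\Phi$ is separating, we conclude that for every $\chi\perp\fk$
\[
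\gamma\sum_{x\sim y}\overline{\chi(x)}\phi(y)\,W(g_y-g_x)=\ip\chi{V\phi}\,1 .
\]
The sum converges in norm. By \eqref{eq:phase}, conjugation with a suitable $W(f)$ multiplies its terms by $\e^{\im(\vartheta_y-\vartheta_x)}$, where $\vartheta$ is any finitely supported real function. Take $\vartheta$ supported on a given pair $x\sim y$, and extract the Fourier coefficient of $\e^{\im(\vartheta_y-\vartheta_x)}$. This gives $\overline{\chi(x)}\phi(y)=0$.

So if some $\phi\in\fk$ has $\phi(y)\ne0$, then $\delta_x\in\fk$ for all $x\sim y$. The lattice is connected, and hence $\fk=\fh$. In particular $\cE(B)=0$. Thus $Be_x=0$ for all $x$, and $B=0$. This proves the first assertion.

Suppose that $\varphi\ne\varphi'$ are two states as in the theorem. Consider the Jordan decomposition $\varphi-\varphi'=\varphi_+-\varphi_-$ \cite[\S III.4]{Tak}. The functionals $\varphi_\pm$ are normal, positive and non-zero, and they have orthogonal supports below $Q$. They are invariant because the decomposition is unique. After normalization they contradict the first assertion. \qed

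\subsection{Three estimates on the driven dynamics}\label{sec:three}
For a wave $u$, define
\[
S_u(t,s)=\e^{\im tL}U_u(t,s)\e^{-\im sL}=\tau_t(W(f_t))^*\,\tau_s(W(f_s)).
\]

\begin{lemma}[Conservation]\label{lem:cons}
For every wave $u$,
\[
\lim_{s\to-\infty}\limsup_{t\to+\infty}\|(1-A)S_u(t,s)\|_\varphi=0 .
\]
\end{lemma}
\begin{proof}
Let $Y_t^\pm=(1-A)\tau_t(W(\pm f_t))A$. By stationarity, \eqref{eq:mix} and Lemma \ref{lem:central},
\[
\|Y^\pm_t\|_\varphi=\|[W(\pm f_t),A]\|_\varphi\to0\qquad\text{as }|t|\to\infty .
\]
Since $Y^\pm_t=Y^\pm_tA$, Lemma \ref{lem:null}(1) shows that $Y^\pm_t\to0$ strongly. Now
\[
(1-A)S_u(t,s)A=Y_t^-\,\tau_s(W(f_s))A+(1-A)\tau_t(W(f_t))^*\,Y_s^+ .
\]
Hence the upper limit in $t$ is at most $\|Y_s^+\|_\varphi$.
\end{proof}

\begin{lemma}[Quiet waves]\label{lem:quiet}
Let $u_l$ be $\eps_l$-quiet outside $[0,b_l]$, with $\eps_l\to0$. Let $t_l^-\le0$ and $t^+_l\ge b_l$, and define unitaries in $\cM$ by
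\[
E_l=U_{u_l}(0,t_l^-)\,\e^{-\im t_l^-L},\qquad F_l=U_{u_l}(b_l,t_l^+)\,\e^{-\im(t_l^+-b_l)L}.
\]
Then $(E_l-1)Q$ and $(F_l-1)Q$ are null.
\end{lemma}
\begin{proof}
We drop the index $l$ and put $r=1/\eps$. Choose $\chi\in C_c^\infty(-c,c)$ with $0\le\chi\le1$ and $\chi=1$ in a neighborhood of $[-c',c']$. Set $\chi_t=\chi(X_1/(r+|t|))$, which commutes with $L_0$. For $t<0$,
\[
\frac{\di}{\di t}\,U_u(0,t)\chi_t\e^{-\im tL}=U_u(0,t)\Big(\dot\chi_t-\im\gamma[K,\chi_t]-\im\gamma(K_u(t)-K)\chi_t\Big)\e^{-\im tL}.
\]
Let $r$ be large. The first two terms in the bracket have norm at most $C/(r+|t|)$, and are unchanged by multiplication on the right with $\Sigma_{r+|t|}$. The third involves only bonds in the cone where $u$ is small, so its norm is at most $C\eps(1+|t|)^{-2}$. Integrate from $t^-$ to $0$, and remove the cutoffs at the two endpoints. For any normal state $\psi$ this gives
\[
\|E-1\|_\psi\le C\big(\eps+m_\psi(1/\eps)\big).
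\]
The constant does not depend on the size of $u$ outside the cone. The same argument for $t>0$, applied to the wave $u(\cdot,b+\cdot)$, gives the same bound for $F$. The result follows from Lemma \ref{lem:null}(1).
\end{proof}

\begin{lemma}[Freezing]\label{lem:freeze}
If $u_l$ $\eps_l$-freezes $[a_l,a_l+R_l]$ and $\eps_l\to0$, then $\e^{\im R_lL_0}U_{u_l}(a_l+R_l,a_l)-1$ is null.
\end{lemma}
\begin{proof}
By translating the wave in time we may take $a_l=0$. Drop the index $l$, and let $\tilde U(t,s)=\e^{\im tL_0}U_u(t,s)\e^{-\im sL_0}$. Fix $y$. On each interval of the partition,
\[
\big(\tilde U(t_m,t_{m-1})-1\big)e_y=\im\gamma\sum_{x\sim y}\int_{t_{m-1}}^{t_m}\e^{\im\theta_{xy}(s)}\,\tilde U(t_m,s)\,\tau^0_s(K_{xy})e_y\,\di s .
\]
Here
\[
\tau^0_s(K_{xy})e_y=\e^{\im s(v_x-v_y)}\delta_x\otimes\e^{\im s\Lph}W(g_y-g_x)\Phi,
\]
and $W(g_y-g_x)\Phi$ is in the domain of $\Lph$. The generator of $\tilde U$ has norm at most $2d\gamma$. Thus $s\mapsto\tilde U(t_m,s)\tau^0_s(K_{xy})e_y$ is a $C^1$ family of unit vectors whose derivative is bounded independently of $u$ and $m$.

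Integration by parts bounds each integral by $C$ times the $m$-th term in \eqref{eq:freeze}. Since the propagators are unitary, we obtain for small $\eps$
\[
\|(\tilde U(R,0)-1)e_y\|\le\sum_m\|(\tilde U(t_m,t_{m-1})-1)e_y\|\le C\eps .\qedhere
\]
\end{proof}

\subsection{Proof of the interruption lemma}\label{sec:int}
Take any sequence of tuples $(R_0,\dots,R_n)$ with $\min_jR_j\to\infty$. We suppress the index of the sequence, and take all limits along it. Choose $\eps\to0$ so slowly that eventually $\min_jR_j\ge R(\eps)$. Put
\[
M=\e^{-\im R_nL_0}\e^{-\im s_nL}\cdots\e^{-\im R_1L_0}\e^{-\im s_1L}\e^{-\im R_0L_0}.
\]
We must show that $\varphi(M^*BM)\to0$. By Lemma \ref{lem:null}(2), the map $Y\mapsto M^*YM$ preserves null sequences. So does conjugation by any partial product of the factors of $M$.

Divide an interval $[0,b]$ into consecutive pieces of lengths $R_0,s_1,R_1,\dots,s_n,R_n$. Call the pieces of length $R_j$ windows, and the others gaps. For each window take the time translate of a wave from Proposition \ref{prop:waves}, and let $u$ be the sum of these $n+1$ waves. Then $u$ is $(n+1)\eps$-quiet outside $[0,b]$. On a given window, each of the other $n$ waves changes the sum in \eqref{eq:freeze} by at most $4\eps$. Hence $u$ $(4n+1)\eps$-freezes every window.

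By Lemma \ref{lem:freeze}, the propagator across the $j$-th window is $\e^{-\im R_jL_0}Y$, where $Y\in\cM$ is unitary and $Y-1$ is null. On the gaps $u(x,t)\to0$ for each fixed $x$, uniformly in $t$, so $K_u(t)\to K$ strongly. By Duhamel's formula the propagator across the $j$-th gap is $\e^{-\im s_jL}Y$, with $Y$ of the same kind. Therefore $M^*U_u(b,0)$ is a product of $2n+1$ such unitaries $Y$, each conjugated by a partial product of $M$. It follows that
\begin{equation}\label{eq:UM}
\|U_u(b,0)-M\|_\varphi\to0 .
\end{equation}

For each member of the sequence the wave $u$ is now fixed. By Lemma \ref{lem:cons} we can choose $t^-\le0$ and $t^+\ge b$ such that $\|(1-A)S_u(t^+,t^-)\|_\varphi\le\eps$. With $E$ and $F$ as in Lemma \ref{lem:quiet},
\[
S_u(t^+,t^-)=\e^{\im bL}F^*U_u(b,0)E .
\]
Since $\e^{\im bL}$ commutes with $A$ and $B\le1-A$, we have $\|BF^*U_u(b,0)E\|_\varphi\le\eps$. Since $A\le Q$, Lemma \ref{lem:quiet} gives $\|E-1\|_\varphi\to0$. Together with \eqref{eq:UM}, this yields $\|BF^*M\|_\varphi\to0$. Finally,
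\[
\varphi(M^*BM)=\varphi(M^*BF^*M)+\overline{\varphi\big(M^*(1-F)BM\big)}.
\]
The first term is bounded by $\|BF^*M\|_\varphi$. The sequence $(1-F)B$ is null by Lemma \ref{lem:quiet}, because $B\le Q$. Hence the second term also tends to zero. \qed

\section{Delocalization}

\subsection{Proof of Theorem \ref{thm:main}(1)}
By Lemma \ref{lem:slow}, a localized state has support below $Q$. Theorem \ref{thm:core} shows that there is at most one.

The predual $\cM_*$ is a separable Banach space. The set of pairs $(v,\varphi)\in\cV\times\cM_*$ such that $\varphi$ is a localized state for $v$ is Borel. Indeed, stationarity is a closed condition because $v\mapsto\e^{\im tL}$ is strongly continuous, and in \eqref{eq:loc} we may take $q$ rational. The projection of this set to $\cV$ is injective. By the Lusin--Souslin theorem \cite[\S15.A]{Kec}, its image $\cV_0$ is Borel, and so is the map $v\mapsto\varphi_v$ on $\cV_0$.

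Define $\pi_v(x)=\varphi_v(P_x)$ for $v\in\cV_0$, and $\pi_v=0$ otherwise. Lattice translations preserve $\cM$, $\Lph$ and $K$. So uniqueness gives $\pi_v(x)=\pi_{v(\cdot+x)}(0)$. For a homogeneous random potential, $\E\,\pi_v(x)$ is therefore independent of $x$. Its sum over $x$ is the probability of $\cV_0$, which is finite and so must vanish. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
Here $Q=1$. If there is a normal stationary state $\varphi$, then by Theorem \ref{thm:core} it is unique and faithful. In particular $\varphi(P_0)>0$.

Let $\Pi_l$ be the projection onto $|X|>l$. For any sequence $t_l$ we have $\|\tau_{t_l}(\Pi_l)\|_\varphi=\|\Pi_l\|_\varphi\to0$, so $\tau_{t_l}(\Pi_l)$ is null by Lemma \ref{lem:null}(1). Thus $\sup_t\psi_t(\Pi_l)\to0$ for every normal $\psi$. The functional of Lemma \ref{lem:avg} therefore always has total mass one, and by uniqueness it equals $\varphi$. Taking for $\psi$ the state of $e_y$, we find
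\[
\lim_{T\to\infty}\frac1T\int_0^T\|Z_{0y}(t)\Phi\|^2\,\di t=\varphi(P_0)\qquad\text{for every }y .
\]

On the other hand, Lemma \ref{lem:KMS} with $Y=Z_{0y}(t)^*$ gives
\[
\|Z_{0y}(t)\Phi\|^2\le\delta+C_\delta\|Z_{0y}(t)^*\Phi\|,
\]
and $\sum_y\|Z_{0y}(t)^*\Phi\|^2=1$ by unitarity. Averaging over $m$ distinct sites $y$, we get $\varphi(P_0)\le\delta+C_\delta m^{-1/2}$. Letting $m\to\infty$ and then $\delta\to0$ gives a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:dyn} and Theorem \ref{thm:simple}}
Let $\psi$ be normal. Suppose that for some $q>1$ the time averaged moment stays below a constant $C$ along a sequence $T_l\to\infty$. The averaged distributions of $X$ are then tight. Hence the functional $\varphi$ of Lemma \ref{lem:avg} is a state, and the sum in \eqref{eq:loc} is at most $C$. So $v$ belongs to the null set $\cV_0$.

Suppose next that the time averages of $\psi_t(P_x)$ have a positive limit along some sequence. Then Lemma \ref{lem:avg} gives a non-zero multiple of a normal stationary state. This is impossible if $2\gamma<\cph$.

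Theorem \ref{thm:simple} is the case of the vector state $\delta_0\otimes W(-g_0)\Phi$. \qed

\subsection{Proof of Theorem \ref{thm:ipr}}
We use the form \eqref{eq:LF} of $H_N$. Let $P_x(t)$ be the Heisenberg evolution of $P_x$, and put
\[
C_t=\sum_xP_x(t)P_x,\qquad B_T=\frac1T\int_0^TC_t^*C_t\,\di t=\frac1T\int_0^T\sum_xP_xP_x(t)P_x\,\di t .
\]
Then $0\le B_T\le1$. For a normalized eigenvector $\Psi$,
\[
\sum_x\|P_x\Psi\|^4\le\sum_x\Big\|\frac1T\int_0^TP_x(t)\Psi\,\di t\Big\|^2\le\frac2T\int_0^T|\ip\Psi{C_t\Psi}|\,\di t\le2\ip\Psi{B_T\Psi}^{1/2}.
\]
Thus $\mathcal I_N\le2\rho_N(B_T)^{1/2}$, where $\rho_N$ is the Gibbs state of $H_N$.

Let $\rho^0_N$ be the Gibbs state of $1\otimes\di\Gamma(\Omega)$ on the torus. The two Hamiltonians differ by an operator of norm at most $V_++2d\gamma$. So the relative entropy $S(\rho_N\|\rho_N^0)$ is at most $2\beta(V_++2d\gamma)$. Its monotonicity under the measurement $\{B_T,1-B_T\}$ gives
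\begin{equation}\label{eq:ent}
\rho_N(B_T)\log\frac1{\rho_N^0(B_T)}\le2\beta(V_++2d\gamma)+\log2 .
\end{equation}

Now take any sequence of sizes $N\to\infty$, with potentials $v^N$ extended periodically to $\Z^d$. Along a subsequence, the empirical measures $N^{-d}\sum_x\delta_{v^N(\cdot+x)}$ converge weakly to a probability measure $\mathsf m$ on the compact space $\cV$. The function
\[
r_T(v)=\frac1T\int_0^T\|P_0\e^{-\im tL}e_0\|^2\,\di t
\]
is continuous on $\cV$. The number $\rho^0_N(B_T)$ is the corresponding return probability on the torus, averaged over the starting point. By the uniform convergence noted in \S\ref{sec:rep}, $\rho^0_N(B_T)\to\int r_T\,\di\mathsf m$ for each $T$. By Corollary \ref{cor:dyn} and dominated convergence, this limit tends to zero as $T\to\infty$. Hence \eqref{eq:ent} gives $\mathcal I_N\to0$ along the subsequence. Since the original sequence was arbitrary, the theorem follows. \qed

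\appendix

\section{Freezing waves}\label{app:waves}

Here we prove Proposition \ref{prop:waves}. The crystal has evanescent plane wave solutions which grow much faster in time than in space. We approximate them by waves of finite energy to produce a sharp front, and then superpose translates of the front.

\subsection{Evanescent waves}
Write $x=(x_1,x_\perp)$. Choose $(\kappa_0,k_\perp)\in\R\times\R^{d-1}$ such that $\partial_1\omega(\kappa_0,k_\perp)>c$ and no component of $k_\perp$ lies in $2\pi\Z$. For $d=1$ the transverse variables are absent. The function $P(\kappa)=\omega(\kappa,k_\perp)^2$ is a non-constant trigonometric polynomial, positive on $\R$. For complex $\kappa$ put
\[
\eta=\Im\kappa,\qquad\mu=|\Im\sqrt{P(\kappa)}| .
\]

Let $\nu(\kappa)$ be the analytic continuation of $\omega(\kappa,k_\perp)$ near $\kappa_0$. Choose $\delta>0$ and $c_1>c$ such that $\Re\nu'\ge c_1$ on the disc $|\kappa-\kappa_0|\le2\delta$. On the upper half of this disc, $\mu=\Im\nu\ge c_1\eta$. Let $\mathcal D$ be the connected component of the open set $\{\eta>0,\ \mu>c\eta\}$ which contains the open half disc. On $\mathcal D$ the polynomial $P$ omits $[0,\infty)$. Thus $\nu$ extends holomorphically to $\mathcal D$ as the square root of $P$ with $\Im\nu=\mu$.

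\begin{lemma}\label{lem:PL}
The ratio $\mu/(1+\eta)$ is unbounded on $\mathcal D$.
\end{lemma}
\begin{proof}
The function $h=\mu-c\eta$ is harmonic and positive in $\mathcal D$, and vanishes on $\partial\mathcal D$. Suppose that $h\le C(1+\eta)$.

As a function of $z=\e^{\im\kappa}$, $P$ has a pole at $z=0$. So $P$ is positive along an analytic arc ending at $0$. The lifts of this arc form a $2\pi$-periodic family of curves, on each of which $\eta\to\infty$ while $\Re\kappa$ converges. These curves avoid $\mathcal D$. Hence, for large $\eta_0$, each component of $\mathcal D\cap\{\eta>\eta_0\}$ lies in a vertical half strip of width $3\pi$. On each component the Phragm\'en--Lindel\"of principle gives $h\le C(1+\eta_0)$.

Thus $h$ is bounded on $\mathcal D$. A bounded harmonic function with zero boundary values on a subdomain of a half plane vanishes identically. This is a contradiction.
\end{proof}

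Fix $r\ge1$, and let
\[
\mathcal C=\{(x_1,t)\in\Z\times(-\infty,2]:\ |x_1|\le c(r+\max(-t,0))\}.
\]
Let $\cB$ be the Banach space of functions on $\mathcal C$ which are $C^1$ in $t$ and have finite norm
\[
\|u\|_\cB=\sup_{\mathcal C}\,(1+|t|)^{12}\big(|u|+|\partial_tu|\big).
\]
Put $w_\kappa(x_1,t)=\e^{\im\kappa x_1-\im\nu(\kappa)t}$. On the part of $\mathcal C$ where $t\le0$,
\begin{equation}\label{eq:evan}
|w_\kappa(x_1,t)|\le\e^{cr\eta-(\mu-c\eta)|t|}.
\end{equation}
Hence $\kappa\mapsto w_\kappa$ is a holomorphic map from $\mathcal D$ to $\cB$.

\begin{lemma}\label{lem:runge}
For every $\kappa\in\mathcal D$, $w_\kappa$ is a limit in $\cB$ of wave packets $\int a(p)w_p\,\di p$ with $a\in C_c^\infty(\kappa_0-2\delta,\kappa_0+2\delta)$.
\end{lemma}
\begin{proof}
Fix $a\in C_c^\infty(-\delta,\delta)$. For $|\kappa-\kappa_0|<\delta$ and $\eta\ge0$, let $u_\kappa=\int a(p)w_{\kappa+p}\,\di p$. By \eqref{eq:evan}, the exponentials $w_{\kappa+p}$ are uniformly bounded on $\mathcal C$. The $p$-derivative of their phase satisfies
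\begin{equation}\label{eq:nonstat}
|x_1-t\nu'(\kappa+p)|\ge(c_1-c)|t|-cr\qquad\text{if }|x_1|\le c(r+|t|),
\end{equation}
and the higher derivatives are $O(|t|)$. Repeated integration by parts gives $|u_\kappa|+|\partial_tu_\kappa|\le C(1+|t|)^{-13}$ on $\mathcal C$, uniformly in $\kappa$. So $\kappa\mapsto u_\kappa\in\cB$ is continuous up to the real axis, and it is holomorphic for $\eta>0$.

Let $\ell\in\cB^*$ annihilate all the wave packets in the statement. Then $\ell(u_\kappa)=0$ for real $\kappa$, and by Schwarz reflection also for $\eta>0$. Letting $a$ tend to a delta function, we get $\ell(w_\kappa)=0$ on an open half disc. Since $\mathcal D$ is connected, $\ell(w_\kappa)=0$ throughout $\mathcal D$. The Hahn--Banach theorem completes the proof.
\end{proof}

\subsection{A sharp front}

\begin{lemma}\label{lem:front}
Let $0<\eps<1$, $r=1/\eps$, and $\Lambda>0$. There are a wave $u$ and a constant $C_u$ such that
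\begin{enumerate}
\item $|u(x,t)|\le\eps(1+|t|)^{-12}$ if $t\le0$ and $|x_1|\le c(r+|t|)$;
\item $|u(x,t)|\le C_u(1+t)^{-12}$ if $t\ge0$ and $|x_1|\le c(r+t)$; and
\item if $x\sim y$ and $|x|,|y|\le cr$, then $z(t)=u(y,t)-u(x,t)$ satisfies
\[
|z(t)-z(t')|\ge\Lambda|t-t'|\qquad\text{for }t,t'\in[\eps,2].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:PL} there is a sequence in $\mathcal D$ along which $\mu/(1+\eta)\to\infty$. Since $P$ is periodic, $\eta\to\infty$ along it. Let
\[
u^*(x,t)=\e^{-\eps\mu/2}\,\e^{\im k_\perp\cdot x_\perp}\,w_\kappa(x_1,t).
\]
By \eqref{eq:evan}, far enough along the sequence $u^*$ satisfies the bound in (1) with prefactor $\eps/2$.

Consider a bond $\{x,y\}$ as in (3), ordered so that $y-x$ is the $j$-th unit vector. With $k=(\kappa,k_\perp)$, the difference $z^*$ of $u^*$ across the bond satisfies
\[
|z^*(t)|=|\e^{\im k_j}-1|\,\e^{-\eta x_1+\mu(t-\eps/2)}.
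\]
The first factor is bounded below, by the choice of $k_\perp$ and because $\eta\to\infty$. For $t\ge\eps$ we therefore have $\frac{\di}{\di t}|z^*|\ge C^{-1}\mu\,\e^{\eps\mu/2-cr\eta}$, which tends to infinity. Fix $\kappa$ so far along the sequence that, in addition, $u^*$ satisfies (3) with $\Lambda+2$ in place of $\Lambda$.

By Lemma \ref{lem:runge}, choose $a$ with $\|\int a(p)w_p\,\di p-\e^{-\eps\mu/2}w_\kappa\|_\cB<\eps/4$. For $\xi\in\R^{d-1}$ put
\[
u^\xi(x_1,t)=\int a(p)\,\e^{\im px_1-\im t\omega(p,k_\perp+\xi)}\,\di p .
\]
For small $\xi$, integration by parts as in \eqref{eq:nonstat} gives $|u^\xi|+|\partial_tu^\xi|\le C_a(1+|t|)^{-13}$ on the double cone $|x_1|\le c(r+|t|)$, uniformly in $\xi$. Hence $u^\xi\to u^0$ in $\cB$ as $\xi\to0$.

Let $u$ be the average of $\e^{\im(k_\perp+\xi)\cdot x_\perp}u^\xi(x_1,t)$ over $\xi$ in a small cube centered at $0$. The Fourier transform of $u(\cdot,0)$ is bounded, so $u$ is a wave. It satisfies (2). If the cube is small enough, then $u$ satisfies (1), and $|\partial_t(u-u^*)|\le1$ for $|x|\le cr$ and $0\le t\le2$. The last bound gives (3).
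\end{proof}

\subsection{Proof of Proposition \ref{prop:waves}}
It suffices to obtain the conclusion with $5\eps$ in place of $\eps$, for $0<\eps<1$. Let $u$ be given by Lemma \ref{lem:front}, with $\Lambda$ to be chosen. Since $\Omega$ is real, $\overline{u(x,-t)}$ is also a wave. For $R>2$ define
\[
u_R(x,t)=\sum_{0\le m\le R/2}(m+1)^8\Big(\zeta_m\,u(x,t-m)+\zeta'_m\,\overline{u(x,R-m-t)}\Big),
\]
where the $\zeta_m,\zeta_m'$ are independent and uniform on the unit circle.

\emph{Freezing.} Partition $[0,R]$ into $[0,\eps]$, the non-empty intervals among $I_m=[\eps+m,\eps+m+1]\cap[0,R/2]$, $m\ge0$, and their mirror images under $t\mapsto R-t$. The two end intervals contribute at most $4\eps$ to the sum in \eqref{eq:freeze}.

Fix a bond as in Lemma \ref{lem:front}(3). For the wave $u_R$, the phase $\theta_{xy}(t)$ equals $(m+1)^8\Re(\zeta_mz(t-m))$ plus terms independent of $\zeta_m$. The average of $\e^{\im\Re(\zeta_m\lambda)}$ is the Bessel function $J_0(|\lambda|)$, and $|J_0(|\lambda|)|\le|\lambda|^{-1/2}$. So for any interval $I\subset I_m$,
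\[
\E\Big|\int_I\e^{\im\theta_{xy}(t)}\di t\Big|^2\le\int_I\int_I\frac{\di t\,\di t'}{\big((m+1)^8\Lambda|t-t'|\big)^{1/2}}\le\frac{3}{\Lambda^{1/2}(m+1)^4}.
\]
The same holds on the mirror intervals, using $\zeta_m'$. Thus the expected contribution to \eqref{eq:freeze} of all these intervals, summed over the finitely many bonds, is at most $C_\eps\Lambda^{-1/4}$, uniformly in $R$. Choose $\Lambda$ to make this at most $\eps$. Then for every $R$ there is a choice of phases for which $u_R$ $5\eps$-freezes $[0,R]$.

\emph{Quietness.} Let $t\le0$ and $|x_1|\le c(r+|t|)$. For any choice of phases, Lemma \ref{lem:front}(1) and (2) give
\begin{align*}
|u_R(x,t)|&\le\eps\sum_{m\ge0}\frac{(m+1)^8}{(1+m+|t|)^{12}}+\frac{C_u(1+R/2)^9}{(1+R/2+|t|)^{12}}\\
&\le\Big(2\eps+\frac{C_u}{1+R/2}\Big)\frac1{(1+|t|)^2}.
\end{align*}
The case $t\ge R$ is symmetric. Since $C_u$ does not depend on $R$, the wave $u_R$ is $5\eps$-quiet outside $[0,R]$ for all large $R$. \qed

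\section{Localization at zero temperature}\label{app:zero}

Here we prove Proposition \ref{prop:zero}. We may assume that $\gamma$ is small, and constants are now independent of $\gamma$. We write $H=\di\Gamma(\Omega)+V-\gamma K$ for the operator \eqref{eq:LF} on $\fh\otimes\cF$, and $e_x=\delta_x\otimes\Phi_0$. The initial state becomes $e_0$.

Let $\delta=(\min\omega-V_+)/2$ and $I=[-\delta,V_++\delta]$. Let $z=E+\im\eta$ with $E\in I$ and $\eta>0$. For $\Lambda\subset\Z^d$, let $R_\Lambda$ be the resolvent at $z$ of the compression of $H$ to $X\in\Lambda$; the phonons are not restricted. Put $G_\Lambda(x,y)=\ip{e_x}{R_\Lambda e_y}$.

We use the weak $L^1$ and spectral averaging bounds (see \cite{AENSS,AW}). For unit vectors $\phi,\phi'\in\ran P_x$ which do not depend on $v_x$,
\begin{equation}\label{eq:aver}
\big|\{v_x\in\R:|\ip\phi{R_\Lambda\phi'}|>\lambda\}\big|\le\frac C\lambda,\qquad\int_\R\Im\ip\phi{R_\Lambda\phi}\,\di v_x\le\pi .
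\end{equation}

Let $\Pi=\sum_{x\in\Lambda}|e_x\rangle\langle e_x|$, and let $R^\perp_\Lambda$ be the resolvent of the further compression to $\ran(1-\Pi)$. On that subspace $\di\Gamma(\Omega)+V-E\ge\delta$. The Neumann series in $\gamma K$ gives $\|P_xR_\Lambda^\perp P_y\|\le C(C\gamma)^{|x-y|}$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
R_\Lambda=R_\Lambda^\perp+(1+\gamma R_\Lambda^\perp K)\,\Pi R_\Lambda\Pi\,(1+\gamma KR_\Lambda^\perp).
\end{equation}

For $x\ne y$, the resolvent identity gives $G_\Lambda(x,y)=\ip{e_x}{R_\Lambda\xi}$ with $\xi=\gamma P_xKR_{\Lambda\setminus\{x\}}e_y$. The vector $\xi$ does not depend on $v_x$, and its norm is estimated by \eqref{eq:schur}. So \eqref{eq:aver} yields
\[
\E|G_\Lambda(x,y)|^{1/2}\le C\sum_{w\in\Lambda\setminus\{x\}}(C\gamma)^{|x-w|/2}\,\E|G_{\Lambda\setminus\{x\}}(w,y)|^{1/2}.
\]
It also yields $\E|G_\Lambda(x,x)|^{1/2}\le C$. Let $F$ be the maximum of $\e^{|x-y|}\E|G_\Lambda(x,y)|^{1/2}$ over all subsets $\Lambda$ of a finite box and all $x,y\in\Lambda$. Then $F\le\max(C,C\sqrt\gamma F)$, so $F\le C$ for small $\gamma$. The bound passes to infinite $\Lambda$ by strong resolvent convergence. Inserting it into \eqref{eq:schur}, we get
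\begin{equation}\label{eq:Gamma}
\E\,\Gamma^{1/2}\le C\sqrt\gamma,\qquad\text{where }\Gamma=\gamma\|R_{\Z^d\setminus\{0\}}KP_0\| .
\end{equation}

Let $\psi=(H-z)^{-1}e_0$. Then $(1-P_0)\psi=\gamma R_{\Z^d\setminus\{0\}}KP_0\psi$, and so
\[
\eta\|(1-P_0)\psi\|^2\le\min(1,\Gamma^2)\,\eta\|\psi\|^2\le\Gamma^{1/2}\Im\ip{e_0}\psi .
\]
Since $\Gamma$ does not depend on $v_0$, \eqref{eq:aver} and \eqref{eq:Gamma} bound the expectation by $C\sqrt\gamma$. By Plancherel's theorem,
\[
2\eta\int_0^\infty\e^{-2\eta t}\|(1-P_0)\e^{-\im tH}e_0\|^2\di t=\frac\eta\pi\int_\R\|(1-P_0)(H-E-\im\eta)^{-1}e_0\|^2\di E .
\]
We have just shown that the energies $E\in I$ contribute at most $C\sqrt\gamma$ in expectation. The contribution of $E\notin I$ is at most one. As $\eta\to0$, its upper limit is at most the mass which the spectral measure of $e_0$ gives to $\{|E-v_0|\ge\delta\}$. That mass is at most $\|(H-v_0)e_0\|^2/\delta^2\le C\gamma^2$. Taking $2\eta=1/T$, and using $\e^{-t/T}\ge\e^{-1}$ on $[0,T]$, proves the proposition. \qed

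\end{document}
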